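# Every connected algebraic group has a monoidal compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Nolan extended convolution on certain groups, including tori and $\mathrm{PGL}_n$, to a vertexwise tensor product on representations of the Beilinson quiver. They asked which algebraic groups have such a categorical compactification. We prove that in characteristic zero every connected algebraic group has a smooth and proper one. For linear groups it is the derived category of a finite acyclic quiver with relations, with a vertexwise tensor product. The main step is a finiteness theorem for the Hopf algebra $\mathcal O(G)$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic zero. For an algebraic group $G$, let $\mathrm{QC}(G)$ be the derived $\infty$-category of quasicoherent sheaves, with the convolution product. If $G$ is linear, this is the derived category of $\mathcal O(G)$-modules, with $\mathcal O(G)$ acting on $M\otimes_kM'$ through its coproduct.

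**Definition.** A *monoidal compactification* of $G$ is a smooth and proper $k$-linear stable monoidal $\infty$-category $\mathcal C$ with a fully faithful monoidal functor
$$\mathrm{QC}(G)\hookrightarrow \operatorname{Ind}\mathcal C$$
whose image is the right orthogonal of a compact object.

By Neeman's localization theorem, the left adjoint $\mathcal C\to\operatorname{Perf}(G)$ is then a smooth categorical compactification in Efimov's sense [E, Definition 1.7]. Ito and Nolan [IN, §6.2] require only the fully faithful monoidal functor, although their examples have the other properties as well.

### Previous results

Ito and Nolan compactify $\mathsf A^\times/\mathbb G_m$, for a finite-dimensional algebra $\mathsf A$, by a monoidal structure on $\operatorname{Perf}\mathbb P(\mathsf A)$. This covers tori, $\mathbb G_a$, $\mathrm{GL}_n$, $\mathrm{PGL}_n$ and their Borel subgroups. They also compactify tori using toric varieties. They leave open which groups have compactifications, and whether semisimple groups have canonical ones. To my knowledge no general existence theorem has appeared since. The only simple groups their construction gives are the groups $\mathrm{PGL}_n$.

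More is known without monoidal structures. Efimov compactifies $D^b\mathrm{Coh}$ of any separated scheme of finite type [E]. A finite cell dg algebra is a localization of a category with a full exceptional collection (see [LS, §2]). Every finitely presented algebra is Morita equivalent to a universal localization of a finite-dimensional algebra, though this need not be a derived localization [NRS].

### New results

A *coalgebra quiver* is a $k$-linear category $\Lambda$, presented by a finite acyclic quiver with relations, whose Hom spaces are coalgebras and whose compositions and identities are coalgebra maps. Its representations have the exact tensor product
$$(M\otimes M')(x)=M(x)\otimes_k M'(x),$$
on which a morphism $a$ acts by $\Delta(a)$. The tensor products of Ito and Nolan on $\operatorname{Perf}\mathbb P(\mathsf A)$ have this form.

For a linear algebraic group $G$, fix a linear algebraic group $\Gamma$ of automorphisms containing $\operatorname{Inn}G$ with finite index. We assume:

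$(*)$ *Either $G$ is connected and $\Gamma=\operatorname{Inn}G$, or the identity component $G^\circ$ is not solvable.*

**Theorem A.** *Assume $(*)$. There are a coalgebra quiver $\Lambda$, a finite set $\Sigma$ of grouplike morphisms, and a functor $\pi:\Lambda\to\mathcal O(G)$ that preserves the coalgebra structures and sends $\Sigma$ to $1$, with the following property. The monoidal functor*
$$\pi^*:\mathrm{QC}(G)\longrightarrow D(\Lambda)$$
*is an equivalence onto the complexes on which $\Sigma$ acts by quasi-isomorphisms. The group $\Gamma$ acts on all these data.*

*Consequently $\operatorname{Perf}\Lambda$ is a monoidal compactification of $G$ with a full strong exceptional collection. Its invertible objects are exactly the shifted skyscraper sheaves of points of $G$.*

**Theorem B.** *Every connected algebraic group over $k$, affine or not, has a monoidal compactification.*

For semisimple $G$ we may take $\Gamma=\operatorname{Aut}G$. The compactifications can therefore be chosen functorially for isomorphisms of semisimple groups. The construction involves choices, and I claim no stronger canonicity. Disconnected groups are treated only under $(*)$.

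Both theorems rest on an analogue for $\mathcal O(G)$ of a finite classifying space for a discrete group.

**Theorem C.** *Assume $(*)$. There is a $\Gamma$-equivariant quasi-isomorphism of dg bialgebras $B\to\mathcal O(G)$ in which $B$ is free, as a graded associative algebra, on finitely many generators of nonnegative homological degree.*

The proof follows the pattern of Wall's finiteness theory [W], which Efimov has adapted to dg categories. Its linear part (§3) produces finite free Yetter–Drinfeld resolutions, which Bichon [Bi] constructed for $\mathrm{SL}_2$ and its quantum analogues. The main difficulty is to realize operations on such resolutions by finitely many generators carrying a strictly coassociative coproduct. This is done in §§2, 4 and 5. In §6 we turn the bialgebra into an ordinary quiver, and in §7 we treat non-affine groups.

## 2. Coalgebras and cells

Complexes are graded homologically, and dg algebras and coalgebras lie in degrees $\ge0$. Until §7, $G$ is linear and $(*)$ holds. Let $U$ be its unipotent radical, and put
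$$\mathcal H=\mathcal O(G),\qquad L=G/U,\qquad A=\mathcal O(L)\subset\mathcal H .$$

### The level filtration

Let $\mathfrak m$ be the augmentation ideal of the enveloping algebra of $\mathfrak u=\operatorname{Lie}U$. Let $F_u\mathcal H$ be the annihilator of $\mathfrak m^{u+1}$ under left translation. This filtration is exhaustive and multiplicative, and $F_0\mathcal H=A$. Since $U$ is normal,
$$\Delta F_u\subset\sum_{i+j=u}F_i\otimes F_j. \tag{1}$$

The $\mathfrak m$-adic associated graded of the enveloping algebra is the enveloping algebra of $\operatorname{gr}\mathfrak u$, taken for the lower central series. A Levi decomposition therefore gives
$$\operatorname{gr}\mathcal H\cong A\otimes k[x_1,\dots,x_d], \tag{2}$$
with all $x_i$ in positive filtration degree. We call the filtration degree the *level*.

### Coalgebras over $\mathcal H$

A *coalgebra over $\mathcal H$* is a counital dg coalgebra $D$ with:

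- an exhaustive filtration by subcomplexes $F_0\subset F_1\subset\cdots$ satisfying (1);
- a rational $\Gamma$-action preserving this structure;
- a filtered $\Gamma$-equivariant coalgebra map $p:D\to\mathcal H$.

The coactions $\lambda=(p\otimes1)\Delta$ and $\rho=(1\otimes p)\Delta$ define left and right translations by $G$. We require the resulting conjugation action to agree with the action of $\operatorname{Inn}G\subset\Gamma$. Bialgebras over $\mathcal H$ are defined likewise, with all structures multiplicative.

Thus $G\rtimes\Gamma$ acts on $D$. By (1), it acts on $\operatorname{gr}D$ through the reductive group
$$\mathcal L=L\rtimes\bar\Gamma,\qquad \bar\Gamma=\Gamma/\operatorname{Inn}U,$$
where $\operatorname{Inn}U$ is the image of $U$ in $\Gamma$. Rational $\mathcal L$-modules are semisimple, and each is an $A$-bicomodule.

Subcoalgebras and coideals are always $\Gamma$-stable subcomplexes with the induced filtration. Quotients and pushouts have the image filtration. By the fundamental theorem of coalgebras, every finite subset lies in a finite-dimensional subcoalgebra.

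### Cells

A *cell* on a bialgebra $B$ over $\mathcal H$ is a map $f:D\to E$ of finite-dimensional coalgebras over $\mathcal H$, with $D\subset B$. Let $\mathsf I$ be the coalgebra of chains on an interval, with $\Delta e=e_0\otimes e+e\otimes e_1$. Put
$$\operatorname{Cyl}f=(D\otimes\mathsf I)\sqcup_{D\otimes e_1}E,\qquad \operatorname{Cone}f=\operatorname{Cyl}f/(D\otimes e_0),$$
$$B[f]=B\sqcup_{T(D)}T(\operatorname{Cyl}f).$$
Here $T$ denotes the tensor algebra. The last pushout is taken in dg algebras, and it is again a bialgebra over $\mathcal H$.

As a filtered graded algebra, $B[f]$ is obtained from $B$ by freely adjoining $\operatorname{Cone}f$. Filtering $B[f]$ by the number $s$ of new letters gives the quotient complexes
$$B\otimes(\operatorname{Cone}f\otimes B)^{\otimes s}. \tag{3}$$
We call $B$ *finite cellular* if it is obtained from $k$ by attaching finitely many cells. We will prove Theorem C with $B$ finite cellular.

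### Lifting cells from quotients

Call a subcomplex $K$ of a coalgebra over $\mathcal H$ *negligible* if each finite subset of $K$ lies in a finite-dimensional coideal $J\subset K$ with $\operatorname{gr}J$ acyclic. Then $K$ is an acyclic coideal contained in $\ker p$.

**Lemma 2.1.** *Let $K\subset K'$ be $\Gamma$-stable subcomplexes of $D=F_vD$, with $F_{v-1}K'\subset K$ and $K$ negligible. Suppose each finite subset of $K'/K$ lies in a finite-dimensional acyclic coideal $\bar J$ of $D/K$ contained in $K'/K$. Then $K'$ is negligible.*

*Proof.* Given a finite subset of $K'$, choose $\bar J$ containing its image. Choose a finite-dimensional $\Gamma$-stable graded subspace $Y\subset K'$ that contains the subset and maps onto $\bar J$. Then
$$dY\subset Y+K,\qquad \Delta Y\subset (Y+K)\otimes D+D\otimes(Y+K).$$
These inclusions involve only finitely many elements of $K$. Choose a finite-dimensional coideal $J'\subset K$ containing them and $Y\cap K$, with $\operatorname{gr}J'$ acyclic.

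Then $J=Y+J'$ is a coideal with $J\cap K=J'$ and $J/J'=\bar J$. Hence $F_vJ=J$ is acyclic, and so is $F_iJ=F_iJ'$ for $i<v$. ∎

**Lemma 2.2.** *Let $K\subset F_uB$ be negligible, and put $\bar B=F_uB/K$. Suppose $\bar B$ is a subcoalgebra of finite codimension in a coalgebra $\bar B^+=F_u\bar B^+$ over $\mathcal H$. Then there are a cell $f:D\to E$ on $B$, lying in levels $\le u$, and a map of arrows*
$$(D\to E)\longrightarrow(\bar B\to\bar B^+)$$
*inducing a quasi-isomorphism $\operatorname{gr}\operatorname{Cone}f\to\operatorname{gr}(\bar B^+/\bar B)$.*

*Proof.* Choose a finite-dimensional subcoalgebra $\bar E\subset\bar B^+$ that maps onto $\bar B^+/\bar B$ in every level. Put $\bar D=\bar E\cap\bar B$. Choose a finite-dimensional subcoalgebra $D'\subset F_uB$ such that the image of $F_vD'$ contains $F_v\bar D$ for all $v$.

Choose a finite-dimensional coideal $J$ with $D'\cap K\subset J\subset K$ and $\operatorname{gr}J$ acyclic. Let $D\subset F_uB$ be a finite-dimensional subcoalgebra containing $D'$ and $J$.

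The image of $D'$ in $D/J$ injects into $\bar B$. So $\bar D$ lifts to a subcoalgebra of $D/J$, with the same filtration. Put
$$E=(D/J)\sqcup_{\bar D}\bar E,$$
and let $f:D\to E$ be the natural map. Then $\operatorname{gr}f$ has acyclic kernel $\operatorname{gr}J$ and cokernel $\operatorname{gr}(\bar B^+/\bar B)$. ∎

We will mostly apply this to the following extension. Suppose $A$ is a subcoalgebra of $F_0\bar B$ on which $p$ is the identity. Let $W$ be a finite-dimensional $\mathcal L$-module. Let $z$ be an equivariant map from $W$ to cycles of degree $j-1$ in $\ker p$ on which $\Delta=\lambda+\rho$. Define
$$\bar B\langle z\rangle=\bar B\oplus W[j], \tag{4}$$
with $W[j]$ in level $u$. On $W[j]$, set $d=z$, $\Delta=\lambda+\rho$ and $p=\varepsilon=0$. This is a coalgebra over $\mathcal H$, because $W$ is a bicomodule and $z$ is a bicomodule map.

## 3. The finiteness obstruction vanishes

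Consider the abelian category of $\mathcal L$-equivariant $A$-bimodules. Call $\Phi(W)=A\otimes W\otimes A$ *free* when $W$ is a finite-dimensional $\mathcal L$-module. Free bimodules are projective, since $\mathcal L$ is reductive.

Call a complex *finite* if it is quasi-isomorphic to a bounded complex of free bimodules. Finite complexes form a triangulated subcategory of the derived category.

**Proposition 3.1.** *A finitely generated equivariant bimodule on which the two $A$-actions agree is finite.*

*Proof.* We may assume $L\ne1$. Equivariant bimodules are $\mathcal L$-equivariant sheaves on $L\times L$. The group $\mathcal L$ acts transitively on $L$ with stabilizer $\bar\Gamma$. Restriction to $L\times\{e\}$ is therefore an equivalence onto $\bar\Gamma$-equivariant sheaves on $L$.

This equivalence sends $\Phi(W)$ to $\mathcal O_L\otimes W$. Every representation of $\bar\Gamma$ occurs here, since $\bar\Gamma$ is a quotient of $\mathcal L$. The given bimodule becomes a skyscraper sheaf $\delta_e\otimes W$.

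Since $L$ is smooth and affine, $\delta_e\otimes W$ has a finite resolution whose terms are free except for the last, which is an equivariant vector bundle $\mathcal E$. Exact sequences of equivariant vector bundles split, and every such bundle is a summand of a free one. If $[\delta_e]=0$ in $K_0^{\bar\Gamma}(L)$, it follows that $\mathcal E$ becomes free after adding a free summand. So it suffices to prove this vanishing.

Let $B_L\subset L^\circ$ be a Borel subgroup, with unipotent radical $N_L$, and let $P\subset\bar\Gamma$ be its stabilizer. The quotient $\bar\Gamma/P$ is the flag variety of $L^\circ$, whose structure sheaf has cohomology $k$. Pushforward along $L\times\bar\Gamma/P\to L$ is thus a left inverse to restriction $K_0^{\bar\Gamma}(L)\to K_0^P(L)$. We may therefore work $P$-equivariantly.

The group $P$ fixes pointwise a one-dimensional subtorus of $B_L/N_L$. In the first case of $(*)$, any such subtorus works. In the second, take the image of the sum of the positive coroots.

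A coordinate on this subtorus gives a $P$-invariant function $\chi$ on its preimage in $B_L$. The nonzerodivisor $\chi-1$ cuts out $N_L$, so $[\mathcal O_{N_L}]=0$. The exponential map identifies $N_L$ equivariantly with its Lie algebra $\mathfrak n$. The Koszul complex now gives
$$[\delta_e]=\sum_i(-1)^i[\mathcal O_{N_L}\otimes\textstyle\bigwedge^i\mathfrak n^*]=0. \qquad ∎$$

Suppose $H_i(X)=0$ for $i<j$. A *move of degree $j$* chooses a finite-dimensional $W$ and an equivariant map $W\to H_j(X)$. It then replaces $X$ by the cone of the corresponding morphism $\Phi(W)[j]\to X$.

**Lemma 3.2 (Wall's argument).** *A finite complex $X$ with $H_i(X)=0$ for $i<n$ can be made acyclic by finitely many moves of degrees $\ge n$.*

*Proof.* Represent $X$ by finitely generated projectives in degrees $[n,n']$. A move whose $W$ generates $H_n(X)$ changes this interval to $[n+1,\max(n',n+1)]$. After finitely many such moves, $X\simeq Y[j]$ with $Y$ projective and $j>n$.

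Since $X$ is finite, $Y\oplus\Phi(W_1)\cong\Phi(W_2)$ for some $W_1,W_2$. The move of degree $j-1$ along the zero map from $W_1$ replaces $X$ by $\Phi(W_2)[j]$. One further move kills it. ∎

## 4. The reductive quotient

In this section everything has level $0$, so all maps $p$ land in $A$.

Let $B$ be finite cellular, with cells $f_i:D_i\to E_i$. Successively give the generators of the $i$th cell a *weight* $w_i\ge1$, large enough that $D_i$ lies in the span of words of weight $\le w_i$. Let $B_{\le w}$ be the span of the words of weight $\le w$. It is a sum of products of the subcoalgebras $\operatorname{Cyl}f_i$, so it is a finite-dimensional subcoalgebra.

Call $B$ *tame* if $p:B\to A$ is onto and there are weights such that, for every $w$,
$$H_0(B_{\le w})\to A\text{ is injective},\qquad H_1(B_{\le w})=0 .$$

**Lemma 4.1.** *A tame bialgebra exists. If $B$ is tame and $H_i(\operatorname{Cone}f)=0$ for $i\le1$, then $B[f]$ is tame.*

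*Proof.* Choose a finite-dimensional subcoalgebra $C\subset A$ that contains $1$ and generates $A$. Put $A_{\le w}=C^w$. The associated graded algebra $A'$ is commutative, connected and finitely generated. Hence there is a $w_0$ such that $\operatorname{Tor}_i^{A'}(k,k)$ has weights $\le w_0$ for all $i\le3$.

Start with $k$. For $w=1,\dots,w_0$, attach the cell $p:B_{\le w}\to A_{\le w}$ and give it weight $w$. This replaces $B_{\le w}$ by the mapping cylinder and leaves lower weights unchanged.

Let $B$ be the result, and let $B'$ be its associated graded for weight. Put $c_w=\operatorname{Cone}(B'_w\to A'_w)$. This complex is acyclic for $w\le w_0$. We show by induction that $H_i(c_w)=0$ for $i\le2$ and all $w$.

For $w>w_0$, consider the weight $w$ part of the map of reduced bar constructions $\operatorname{Bar}B'\to\operatorname{Bar}A'$. Its source is acyclic, because $B'$ is free on generators of weight $\le w_0$. Its target has homology in degrees $\ge4$, and therefore so does its cone.

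Filter the cone by bar length. Length one is the subcomplex $c_w[1]$. A piece of length $s\ge2$ involves only smaller weights, so by induction its homology lies in degrees $\ge s+3$. Thus $H_i(c_w[1])=0$ for $i\le3$, as claimed.

It follows that $\operatorname{Cone}(B_{\le w}\to A_{\le w})$ has no homology in degrees $\le2$. So $B$ is tame.

For the second assertion, give $f$ a sufficiently large weight. Filtering as in (3) shows that $B[f]_{\le w}/B_{\le w}$ has homology only in degrees $\ge2$. ∎

**Lemma 4.2.** *Let $B$ be tame, with $H_i(B)=0$ for $0<i<m$, where $2\le m\le\infty$. There is a negligible $K$ such that $(B/K)_0=A$ and $(B/K)_i=0$ for $0<i<m$.*

*Proof.* Define a subcomplex $J^w\subset B_{\le w}$ as follows. Take $\ker p$ in degree $0$, everything in degree $1$, an equivariant complement to the cycles in degree $2$, and zero above. By semisimplicity, the complements can be chosen to increase with $w$.

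Tameness says that $J^w$ is acyclic. It is also a coideal. This is clear in degrees $0$ and $1$. For $x\in J^w_2$, the middle component of $\Delta x$ lies in $J_1^w\otimes J_1^w$. Modulo $J^w_0$, the two outer components are $\lambda x\in A\otimes J^w_2$ and $\rho x\in J^w_2\otimes A$.

Hence $\bigcup_wJ^w$ is negligible. The quotient $\bar B$ satisfies $\bar B_0=A$ and $\bar B_1=0$.

Let $Y\subset\bar B$ consist of all degrees $0<i<m$, together with an equivariant complement to the cycles in degree $m$ if $m<\infty$. It is acyclic. By semisimplicity it is a direct sum of finite-dimensional equivariant complexes $W\xrightarrow{\sim}W$. Say that such a summand has *height* $i$ if it occupies degrees $i+1$ and $i$.

On a summand of height $i$, the map $\Delta-\lambda-\rho$ lands in $Y_{\le i-1}\otimes Y_{\le i-1}$, where the subscripts denote degree. Indeed, both tensor factors have degree at least $2$. So this map involves only finitely many summands, all of smaller height.

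Start with finitely many summands and repeatedly adjoin the summands involved in this way. The process stops, and it yields a finite-dimensional acyclic coideal. By Lemma 2.1, the preimage $K$ of $Y$ in $B$ is negligible. ∎

For an algebra $B$, put $\Omega_B=\ker(B\otimes B\to B)$ and $\delta b=b\otimes1-1\otimes b$. For tame $B$, define a complex of equivariant bimodules
$$X(B)=\ker\bigl(A\otimes_B\Omega_B\otimes_BA\twoheadrightarrow\Omega_A\bigr).$$
The graded bimodule $\Omega_B$ is free on the elements $\delta v$, as $v$ runs over the generators of $B$. So $A\otimes_B\Omega_B\otimes_BA$ is an iterated extension of the complexes $A\otimes\operatorname{Cone}f_i\otimes A$. The bimodule $\Omega_A$ is finite by Proposition 3.1. Therefore $X(B)$ is finite.

The same description gives an exact sequence
$$0\to X(B)\to X(B[f])\to A\otimes\operatorname{Cone}f\otimes A\to0. \tag{5}$$
For $i\ge1$, its connecting map on $H_{i+1}(\operatorname{Cone}f)$ is the boundary map to $H_i(B)$ followed by $\delta$.

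**Lemma 4.3 (Hurewicz).** *If $B$ is tame and $H_i(B)=0$ for $0<i<m$, then $H_i(X(B))=0$ for $i<m$, and $\delta:H_m(B)\to H_m(X(B))$ is an isomorphism.*

*Proof.* The complex $Q=\operatorname{Cone}(\Omega_B\otimes_BA\to B\otimes A)$ is a semifree resolution of the left $B$-module $A$. By construction, $H_{i+1}(A\otimes_BQ)=H_i(X(B))$ for $i\ge0$.

Put $I=\ker p$, and consider the exact sequence
$$0\to I\otimes_BQ\to Q\to A\otimes_BQ\to0.$$
The homology of $I$ vanishes below degree $m$, and $H_0(B)=A$. So the homology of $I\otimes_BQ$ also vanishes below degree $m$, and in degree $m$ it equals $H_m(B)$. For a cycle $b\in B_m$, the connecting map sends $[\delta b]$ to $[b\otimes1]$. Both assertions follow. ∎

**Proposition 4.4.** *There is a tame $B$ for which $B\to A$ is a quasi-isomorphism.*

*Proof.* Begin with any tame $B$. Then $X(B)$ is finite, with homology in degrees $\ge2$. By Lemmas 3.2 and 4.3, it suffices to realize each move of degree $m\ge2$ by a cell that preserves tameness.

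For such a move, Lemma 4.3 gives $H_i(B)=0$ for $0<i<m$, and the move is specified by a map $W\to H_m(B)$. Take $\bar B=B/K$ as in Lemma 4.2. Every element of $\bar B_m$ is a cycle on which $\Delta=\lambda+\rho$. Lift the given map equivariantly to $z:W\to\bar B_m$.

Lemma 2.2, applied to $\bar B\langle z\rangle$, gives a cell $f$ with $\operatorname{Cone}f\simeq W[m+1]$ and with the prescribed boundary map. It preserves tameness by Lemma 4.1, and it realizes the move by (5). ∎

## 5. The unipotent radical

*Proof of Theorem C.* For each $u\ge1$ we construct a finite cellular $B$ over $\mathcal H$ such that:

- (a) $F_0B$ is tame, and $\operatorname{gr}_vp$ is a quasi-isomorphism for $v<u$;
- (b) all generators have level $<u$.

Proposition 4.4 gives the case $u=1$. Suppose $B$ has been constructed for $u$. Put
$$R=F_0B,\qquad M=\operatorname{Cone}(\operatorname{gr}_uB\to\operatorname{gr}_u\mathcal H).$$
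The map $R\to A$ is a quasi-isomorphism. Derived base change therefore lets us regard the equivariant $R$-bimodule $M$ as a complex of equivariant $A$-bimodules with the same homology.

**Step 1: $M$ is finite.** Compare the relative reduced bar constructions
$$\bigoplus_s(\operatorname{gr}_{>0}B)^{\otimes_Rs}[s]\longrightarrow\bigoplus_s(\operatorname{gr}_{>0}\mathcal H)^{\otimes_As}[s].$$
The tensor factors are semifree on either side. So the two complexes compute $R\otimes^{\mathbf L}_{\operatorname{gr}B}R$ and $A\otimes^{\mathbf L}_{\operatorname{gr}\mathcal H}A$.

In level $u$, the source is acyclic, since $\operatorname{gr}B$ is freely generated over $R$ in levels $<u$. By (a), the map is a quasi-isomorphism on the level $u$ terms with $s\ge2$. The terms with $s=1$ have cone $M[1]$. Using (2), we obtain bimodule isomorphisms
$$H_i(M)\cong A\otimes\operatorname{Tor}^{k[x_1,\dots,x_d]}_{i+1}(k,k)_u. \tag{6}$$
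Thus $M$ has bounded, finitely generated homology on which the two $A$-actions agree. It is finite by Proposition 3.1.

**Step 2: the lower levels of $\ker p$ are negligible.** This step uses only (a). Put $K_v=\ker p\cap F_vB$. By Lemma 4.2 with $m=\infty$, $K_0$ is negligible.

For $1\le v\le u$, the part of $F_vB/K_{v-1}$ of level $\le v-1$ is identified with $F_{v-1}\mathcal H$. Moreover,
$$Y_v:=K_v/K_{v-1}\cong\ker(\operatorname{gr}_vp).$$

We claim that $\Delta=\lambda+\rho$ on $Y_v$. Choose a vector space decomposition $F_vB/K_{v-1}=Y_v\oplus Y'$ with $Y'\supset F_{v-1}\mathcal H$. For $y\in Y_v$, (1) gives
$$\Delta y\in(A\otimes Y_v)\oplus(Y_v\otimes A)\oplus(Y'\otimes Y').$$
Since $p$ is injective on $Y'$, applying $p\otimes p$ shows that the last component is zero. Applying $p\otimes1$ and $1\otimes p$ identifies the other two with $\lambda y$ and $\rho y$.

For $v<u$, the complex $Y_v$ is acyclic and semisimple. It is therefore a directed union of finite-dimensional acyclic equivariant subcomplexes, and these are coideals by the claim. Lemma 2.1 and induction show that $K_{u-1}$ is negligible.

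**Step 3: the effect of a cell.** Put $\bar B=F_uB/K_{u-1}$. Suppose $\bar B^+$ is an extension with $\bar B^+/\bar B=W[j]$ in level $u$. Let $f$ be the cell given by Lemma 2.2. Then $\operatorname{gr}_v\operatorname{Cone}f$ is acyclic for $v<u$, and $\operatorname{gr}_u\operatorname{Cone}f\simeq W[j]$.

By (3), attaching $f$ does not change the homology of $\operatorname{gr}_vB$ for $v<u$. By Lemma 4.1, $F_0(B[f])=R[F_0f]$ is tame. So (a) persists.

Formula (3) also gives
$$\operatorname{gr}_uB[f]/\operatorname{gr}_uB\simeq R\otimes W[j]\otimes R,$$
because every other summand of level $u$ has an acyclic tensor factor. Thus $M$ is replaced by the cone of a morphism $\Phi(W)[j]\to M$. By the map of arrows in Lemma 2.2, this morphism is induced by
$$W[j]\simeq\operatorname{Cone}(\operatorname{gr}_u\bar B\to\operatorname{gr}_u\bar B^+)\xrightarrow{\ p\ }M.$$

**Step 4: killing $M$.** Choose a finite-dimensional subcoalgebra $S\subset F_u\mathcal H$ whose image generates the $A$-module $\operatorname{gr}_u\mathcal H$. Apply Step 3 to
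$$\bar B^+=\bar B\sqcup_{F_{u-1}S}S.$$
Afterwards $\operatorname{gr}_up$ is onto, so $M\simeq Y_u[1]$. The complex $M$ is still finite, and $H_0(M)=0$.

A move of degree $j\ge1$ is now specified by a map $W\to H_{j-1}(Y_u)$. Lift it equivariantly to a map $z$ into the cycles of $Y_u$. By Step 2, the extension $\bar B\langle z\rangle$ of (4) is defined. Step 3 then realizes the move.

By Lemma 3.2, finitely many such cells make $M$ acyclic. Their generators have level $\le u$. So (a) and (b) now hold for $u+1$.

Finally, (6) vanishes once $u$ exceeds the sum of the levels of $x_1,\dots,x_d$. From then on no cells are needed. The resulting $B$ is finite cellular, and $\operatorname{gr}p$ is a quasi-isomorphism. Hence so is $p$. ∎

## 6. From cells to a quiver

We first treat an ordinary free algebra. We then express $\mathcal H$ as a finite homotopy colimit of free algebras that are bialgebras.

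Let $T$ be free on finitely many letters $v$, with weights $1\le w(v)\le\ell$. Let $\Lambda_T$ be the category with objects $0,\dots,\ell$ and
$$\Lambda_T(a,b)=T_{\le b-a},$$
where this space is zero for $b<a$. Composition is multiplication. Call the elements $1\in\Lambda_T(a,b)$ the *unit arrows*.

**Lemma 6.1.** *Restriction identifies $D(T)$ with the full subcategory of $D(\Lambda_T)$ on which the unit arrows act by quasi-isomorphisms.*

*Proof.* Restriction is conservative and lands in this subcategory. So it suffices to show that the adjunction unit is invertible there. Let $M$ be a semifree complex in the subcategory. We must show that $M(\ell)\to T\otimes_{\Lambda_T}M$ is a quasi-isomorphism.

The target is spanned by the elements $b\otimes m$, with $b$ a word and $m\in M(\ell)$. Let $\mathcal M_s$ be the span of those with $b$ of length $\le s$. If $m$ comes from $M(\ell-w(v))$, then $b'v\otimes m=b'\otimes vm$. Hence there are natural chain maps $M(\ell)\to\mathcal M_0$ and, for $s\ge1$,
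$$\bigoplus_{\operatorname{length}(b'v)=s}M(\ell)/M(\ell-w(v))\longrightarrow\mathcal M_s/\mathcal M_{s-1}. \tag{7}$$

For the representable module $\Lambda_T(a,-)$, these maps are isomorphisms. Indeed, the tensor product is then $T$, and each word has a unique longest suffix of weight $\le\ell-a$. The terms of $M$ are sums of representables, so the maps are isomorphisms for $M$ too.

The unit arrows act on $M$ by injective quasi-isomorphisms. The source of (7) is therefore acyclic, which proves the lemma. ∎

Let $\mathcal P_r$ be the poset of nonempty subsets of $\{0,\dots,r\}$, with an arrow $S\to S'$ when $S'\subset S$. A simplicial object $Y_\bullet$ gives a diagram $Y_S=Y_{|S|-1}$ on $\mathcal P_r$ through its face maps.

**Lemma 6.2.** *For some $r$ there is a $\Gamma$-equivariant diagram of ordinary bialgebras $\mathbf B_S$ on $\mathcal P_r$, with compatible bialgebra maps to $\mathcal H$, such that:*

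1. *each $\mathbf B_S$ is a free algebra on finitely many letters of positive weight;*
2. *the spaces $(\mathbf B_S)_{\le w}$ are subcoalgebras, preserved by $\Gamma$ and by the maps of the diagram;*
3. *$\operatorname{hocolim}_S\mathbf B_S\to\mathcal H$ is an equivalence of dg algebras.*

*On each $\mathbf B_S$, the group $\operatorname{Inn}G$ acts by the conjugation action defined by $\lambda$ and $\rho$.*

*Proof.* Let $N$ be the normalized chain functor, and let $Y\mapsto Y_\bullet$ be its Dold–Kan inverse. The shuffle map $\nabla$ makes $N$ a functor from simplicial algebras to connective dg algebras. This functor is the right adjoint of a Quillen equivalence [SS, Theorem 1.1(3)].

Apply its left adjoint to the finite cellular $B$ of Theorem C, and call the result $\mathbf B$. Since $B$ is cofibrant, the unit $B\to N\mathbf B$ is a quasi-isomorphism. Hence so is $N\mathbf B\to\mathcal H$.

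Since $\nabla$ is associative and symmetric, the composite
$$B\xrightarrow{\Delta}B\otimes B\to N\mathbf B\otimes N\mathbf B\xrightarrow{\nabla}N(\mathbf B\otimes\mathbf B)$$
is an algebra map. Its adjoint is a coproduct on $\mathbf B$, which is coassociative and counital because $\nabla$ is associative and unital. So $\mathbf B\to\mathcal H$ is a map of simplicial bialgebras. The translation actions and the $\Gamma$-action on $\mathbf B$ are induced functorially from those on $B$. This gives the last assertion.

The left adjoint preserves pushouts and sends $T(Y)$ to $T(Y_\bullet)$. Thus $\mathbf B$ is built from $k$ by pushouts along the maps
$$T((D_i)_\bullet)\longrightarrow T((\operatorname{Cyl}f_i)_\bullet). \tag{8}$$
In each simplicial degree, these maps freely adjoin finitely many letters. By the formula for the coproduct, the image of $(\operatorname{Cyl}f_i)_\bullet$ is a simplicial subcoalgebra.

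Choose $r$ at least as large as the top degree of every $\operatorname{Cyl}f_i$. Choose weights $w_i$ successively so that the image of $(D_i)_n$ has weight $\le w_i$ for all $n\le r$. Then $(\mathbf B_n)_{\le w}$ is the sum of the products of cylinder images of total weight $\le w$. This proves (1) and (2).

For (3), the geometric realization $|\mathbf B|$ in dg algebras has underlying complex $N\mathbf B\simeq\mathcal H$. So it suffices to show that $\operatorname{hocolim}_S\mathbf B_S\to|\mathbf B|$ is an equivalence. Both sides commute with free algebras and homotopy pushouts, and the pushouts along (8) are degreewise homotopy pushouts. We are reduced to showing that
$$\operatorname{hocolim}_SY_S\longrightarrow|Y_\bullet|$$
is an equivalence for a finite-dimensional complex $Y$ in degrees $[0,r]$.

Both sides send short exact sequences to triangles. By induction on the top degree, we may take $Y$ to be the normalized chains on a simplex $\Delta^j$ with $j\le r$. The assertion then follows from the contractibility of the poset of pairs consisting of $S\in\mathcal P_r$ and a monotone map $S\to[j]$. This contractibility is the cofinality of $\mathcal P_r\to\Delta_{\le r}^{\mathrm{op}}$ [HA, Lemma 1.2.4.17]. ∎

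*Proof of Theorem A.* Let $\ell$ bound the weights of the letters in Lemma 6.2. Define $\Lambda$ to have objects $(S,a)$, with $S\in\mathcal P_r$ and $0\le a\le\ell$, and
$$\Lambda\bigl((S,a),(S',b)\bigr)=\begin{cases}(\mathbf B_{S'})_{\le b-a}&\text{if }S'\subset S\text{ and }a\le b,\\0&\text{otherwise.}\end{cases}$$
Composition applies the face map and then multiplies. This is a coalgebra quiver with a $\Gamma$-action. Let $\Sigma$ be its set of unit arrows, and let $\pi$ be induced by $\mathbf B\to\mathcal H$. The functor $\pi^*$ is strictly monoidal on complexes. All tensor products are exact, so it is monoidal on derived $\infty$-categories.

Write $\Lambda_S=\Lambda_{\mathbf B_S}$. A representation of $\Lambda$ is a family of $\Lambda_S$-representations $M_S$ with compatible $\Lambda_S$-linear maps $M_S\to M_{S'}$. This gives a colimit-preserving functor from $D(\Lambda)$ to the lax limit of the categories $D(\Lambda_S)$.

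The representable at $(S,a)$ goes to the family with value $\Lambda_{S'}(a,-)$ for $S'\subset S$ and zero elsewhere. That family is freely induced from $\Lambda_S(a,-)$, so it corepresents evaluation at $(S,a)$. The functor therefore sends compact generators fully faithfully to compact generators, and it is an equivalence.

By Lemma 6.1, the objects on which $\Sigma$ acts invertibly form the limit of the categories $D(\mathbf B_S)$ along restriction. The functor from algebras to their module categories, with induction functors, preserves weakly contractible colimits [HA, §4.8.5]. Since $\mathcal P_r$ has an initial object, passing to right adjoints gives
$$\lim_S D(\mathbf B_S)\simeq D(\operatorname{hocolim}_S\mathbf B_S)\simeq D(\mathcal H).$$
This equivalence is induced by $\pi^*$, which proves the first assertion.

The category $\Lambda$ is finite and directed. So $\operatorname{Perf}\Lambda$ is smooth and proper, and the representables form a full strong exceptional collection. The perfect objects are the complexes with finite-dimensional total homology. They include the tensor unit and are closed under $\otimes$. The image of $\pi^*$ is the right orthogonal of the compact object
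$$\bigoplus_{(\sigma:x\to y)\in\Sigma}\operatorname{Cone}\bigl(\Lambda(y,-)\to\Lambda(x,-)\bigr).$$

Finally, suppose $M\otimes M'\simeq\mathbf 1$. Then each $M(x)$ has one-dimensional total homology. Each $\sigma\in\Sigma$ is grouplike, so $M(\sigma)\otimes M'(\sigma)$ is invertible, and hence so is $M(\sigma)$. Thus $M$ comes from a shift of a one-dimensional $\mathcal H$-module, that is, from a shifted skyscraper sheaf. Conversely, such sheaves are invertible under convolution. ∎

## 7. Non-affine groups

*Proof of Theorem B.* Let $G$ be a connected algebraic group with centre $Y$. By the theorems of Chevalley and Rosenlicht (see [Br]), there is a connected linear normal subgroup $G'$ such that $Q=G/G'$ is an abelian variety and $G=YG'$. Put $Z=Y\cap G'$. Then
$$G=(Y\times G')/Z,\qquad Q=Y/Z.$$

Apply Theorem A to $G'$. Since $Z$ is central, its left and right translations on each $\Lambda(x,y)$ agree, by the last assertion of Lemma 6.2. So for an $\mathcal O(Z)$-module $V$ and a $\Lambda$-representation $M$, the flip $V\otimes M\to M\otimes V$ is $\Lambda$-linear. This makes $D(\Lambda)$ an algebra over the symmetric monoidal convolution category $\mathcal Z=\mathrm{QC}(Z)$.

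The functor $\pi^*$ and the evaluations $\operatorname{ev}_x:D(\Lambda)\to D(k)$ are maps of $\mathcal Z$-algebras, where $Z$ acts trivially on $D(k)$. Their left adjoints are also $\mathcal Z$-linear, because they are inductions along $Z$-equivariant functors.

Define the presentable monoidal category
$$\mathcal D=\mathrm{QC}(Y)\otimes_{\mathcal Z}D(\Lambda).$$
For an affine algebraic group $Z$ and a $Z$-torsor $X\to X/Z$ of varieties, pushforward identifies $\mathrm{QC}(X)\otimes_{\mathcal Z}D(k)$ with $\mathrm{QC}(X/Z)$. This is the equivalence of categorical coinvariants and invariants that follows from the $1$-affineness of $BZ$ [G]. Hence there are monoidal equivalences
$$\mathrm{QC}(Y)\otimes_{\mathcal Z}\mathrm{QC}(G')\simeq\mathrm{QC}(G),\qquad \mathrm{QC}(Y)\otimes_{\mathcal Z}D(k)\simeq\mathrm{QC}(Q).$$

Base change preserves $\mathcal Z$-linear adjunctions, invertibility of their counits, and generation under colimits. We therefore obtain a fully faithful monoidal functor $\mathrm{QC}(G)\to\mathcal D$. We also obtain colimit-preserving monoidal functors $\operatorname{ev}_x:\mathcal D\to\mathrm{QC}(Q)$, with left adjoints $P_x$ whose images generate $\mathcal D$.

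The composite $\operatorname{ev}_yP_x$ is tensor product with the vector bundle on $Q$ associated with the $Z$-module $\Lambda(x,y)$. Since $\Lambda$ is directed, the category $\mathcal C$ of compact objects of $\mathcal D$ has a finite semiorthogonal decomposition into copies of $\operatorname{Perf}Q$, with perfect gluing bimodules. Such a gluing of smooth and proper categories is smooth and proper [O, §3].

The same decomposition shows that an object is compact exactly when all its evaluations are perfect. Convolution on the abelian variety $Q$ preserves perfect complexes and has a perfect unit. So $\mathcal C$ is a monoidal subcategory, and $\mathcal D=\operatorname{Ind}\mathcal C$.

Finally, the arrows in $\Sigma$ are $Z$-invariant. By base change, the kernel of the localization $\mathcal D\to\mathrm{QC}(G)$ is generated by the objects $\operatorname{Cone}(P_y\mathcal E\to P_x\mathcal E)$. Here $x\to y$ runs over $\Sigma$, and $\mathcal E$ is a fixed compact generator of $\mathrm{QC}(Q)$. The direct sum of these cones is a compact object with right orthogonal $\mathrm{QC}(G)$. ∎

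## References

- **[Bi]** J. Bichon, *Hochschild homology of Hopf algebras and free Yetter–Drinfeld resolutions of the counit*, Compos. Math. 149 (2013); arXiv:1204.0687.
- **[Br]** M. Brion, *Some structure theorems for algebraic groups*, Proc. Sympos. Pure Math. 94 (2017).
- **[E]** A. I. Efimov, *Homotopy finiteness of some DG categories from algebraic geometry*, J. Eur. Math. Soc. 22 (2020); arXiv:1308.0135.
- **[G]** D. Gaitsgory, *Sheaves of categories and the notion of 1-affineness*, Contemp. Math. 643 (2015).
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[IN]** D. Ito and J. S. Nolan, *Geometric construction of quiver tensor products*, arXiv:2510.05277.
- **[LS]** Y. Liu and Y. Shen, *A counterexample to DG version of Han's conjecture*, arXiv:2512.12460.
- **[NRS]** A. Neeman, A. Ranicki and A. Schofield, *Representations of algebras as universal localizations*, Math. Proc. Cambridge Philos. Soc. 136 (2004); arXiv:math/0205034.
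- **[O]** D. Orlov, *Smooth and proper noncommutative schemes and gluing of DG categories*, Adv. Math. 302 (2016).
- **[SS]** S. Schwede and B. Shipley, *Equivalences of monoidal model categories*, Algebr. Geom. Topol. 3 (2003), 287–334.
- **[W]** C. T. C. Wall, *Finiteness conditions for CW-complexes*, Ann. of Math. 81 (1965), 56–69.
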